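\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\tH}{{\operatorname{th}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of Poonen's theorem on polynomial injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen showed that a number field $k$ admits a polynomial injection
$k \times k \to k$ as soon as the $k$-rational points of one surface
$F(x,y)=F(z,w)$ fail to be Zariski dense.
We give a one-page proof that uses neither Faltings's theorem
nor Hilbert irreducibility.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:introduction}

Can a pair of rational numbers always be recovered from the value
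that one fixed polynomial in $\Q[x,y]$ takes on it?
The question is Harvey Friedman's, and Don Zagier proposed $x^7+3y^7$
as a candidate; see \cite[Remarque~10]{Cornelissen},
where Cornelissen derives a positive answer
from the four-term $abc$-conjecture.
Pasten \cite{Pasten} proved an unconditional analogue
with the affine line replaced by an open subset of an elliptic curve,
but the original question is still listed as open in \cite{FehmHu}.

The purpose of this note is to give a short proof
of the following conditional answer.

\begin{theorem}[{Poonen \cite[Theorem~1.1]{Poonen}}]
\label{T:main}
Let $F$ be a binary form over a number field $k$,
and let $X \subset \PP^3$ be the surface $F(x,y)=F(z,w)$.
If $X(k)$ is not Zariski dense in $X$,
then some $f \in k[x,y]$ is injective as a map $k \times k \to k$.
\end{theorem}

\begin{remark}
\label{R:hypothesis}
Exactly as in \cite[\S2]{Poonen}, the hypothesis means that
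the Zariski closure of $X(k)$ has dimension at most~$1$.
So if $X$ is reducible, the rational points are to be dense
in none of its components.
(Without this convention, $F=x^3$ would trivially qualify over $\Q$,
and the statement would settle Friedman's question outright,
which neither \cite{Poonen} nor this note claims to do.)
The Bombieri--Lang conjecture predicts that the hypothesis holds
for every squarefree $F$ of degree at least~$5$.
\end{remark}

\begin{remark}
The only earlier proof that we know is Poonen's.
It goes through the curves on $X$ case by case,
using Bertini's theorem and the Hurwitz formula
to pull the unwanted ones back to curves of genus greater than~$1$.
Faltings's theorem and the Hilbert irreducibility theorem
then serve to remove their rational points,
and are used again to deal with the lines that come from roots of unity.

We need none of these four results,
and we never examine the individual curves.
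Instead we confine $x/y$ and $z/w$ to a $p$-adic disk
so small that the unwanted curves are missed altogether.
This gives a polynomial $G$ in one variable whose values on $k$
are distinct modulo $d^\tH$ powers, where $d=\deg F$,
and the injection is $G(x)\,G(y)^d$.
\end{remark}

\begin{remark}
The construction is explicit up to two parameters.
For example, let $k=\Q$ and let $F$ satisfy the hypothesis.
The proof, with $K=\Q_3$, shows that for all but finitely many $a \in \Q$,
and all $N$ large enough in terms of $a$, one may take
\[
  G(x) = (x^3-3)^{2d} \, F\Bigl(a+\frac{3^N}{x^3-3},\,1\Bigr).
\]
\end{remark}

\begin{remark}
The proof applies unchanged to any subfield $k$
of a finite extension of $\Q_p$, with the closure of $k$ in the role of $K$.
Since $\Q_p$ has infinite transcendence degree over $\Q$,
this includes every finitely generated field of characteristic~$0$.
\end{remark}

\section{Proof of theorem}

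Put $d:=\deg F$ and $g(t):=F(t,1)$.
Since $X$ is a surface, $d \ge 1$ and $g \ne 0$.
The hypothesis on $X(k)$ enters only through the first lemma.

\begin{lemma}
\label{L:relation}
There is a polynomial $H \in k[s,t]$,
not identically zero on the diagonal $s=t$,
with the following property.
If $s,t \in k$ are distinct and $g(s)=u^d g(t)$ for some $u \in k^\times$,
then $H(s,t)=0$.
\end{lemma}

\begin{proof}
Such a pair $(s,t)$ is the image of the point $(s:1:ut:u) \in X(k)$
under the morphism $(x:y:z:w) \mapsto (x/y,\,z/w)$
from the open set $yw \ne 0$ to $\Aff^2$.
The Zariski closure of $X(k)$ has dimension at most~$1$,
so all these pairs are zeros of a single nonzero polynomial in $k[s,t]$.
Divide it by the largest possible power of $s-t$ to obtain $H$.
\end{proof}

Let $K$ be the completion of $k$ at any finite place,
let $v$ be its normalized valuation, and pick $\pi \in k$ with $v(\pi)=1$.
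We use two textbook facts \cite[Proposition~II.5.7]{Neukirch}:
the group of roots of unity in $K$ has finite order, say $m$;
and the group $K^{\times m}$ of nonzero $m^\tH$ powers is open in $K$.

Choose $a \in k$ with $g(a)H(a,a) \ne 0$;
this excludes only finitely many values.
By continuity, if the integer $N$ is large enough,
then the disk $U:=\{t \in k : v(t-a) \ge N-1\}$ satisfies
\begin{equation}
\label{E:disk}
  H(s,t) \ne 0
  \quad\text{and}\quad
  g(t) \in g(a) K^{\times m}
  \qquad\text{for all $s,t \in U$.}
\end{equation}
Fix such an $N$, and define
\[
  q(x) := x^{m+1}-\pi, \qquad
  \phi(x) := a+\frac{\pi^N}{q(x)}, \qquad
  G(x) := q(x)^{md}\, g(\phi(x)).
\]
Since $\deg g \le d$, we have $G \in k[x]$.

\begin{lemma}
\label{L:G}
Let $x,z \in k$.
\begin{enumerate}
\item[(i)] We have $G(x) \in g(a) K^{\times m}$; in particular, $G(x) \ne 0$.
\item[(ii)] If $G(x)/G(z)$ is a $d^\tH$ power in $k$, then $x=z$.
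\end{enumerate}
\end{lemma}

\begin{proof}
(i) The valuation of $x^{m+1}$ cannot be $1$,
so $v(q(x))=\min\{v(x^{m+1}),1\} \le 1$.
Hence $q(x) \ne 0$ and $\phi(x) \in U$,
and the claim follows from \eqref{E:disk}.

(ii) The factors $q(x)^{md}$ and $q(z)^{md}$ are $d^\tH$ powers in $k^\times$,
so $g(\phi(x))=u^d g(\phi(z))$ for some $u \in k^\times$.
Both $\phi(x)$ and $\phi(z)$ lie in $U$,
so $H(\phi(x),\phi(z)) \ne 0$ by \eqref{E:disk}.
Lemma~\ref{L:relation} forces $\phi(x)=\phi(z)$,
that is, $x^{m+1}=z^{m+1}$.
Since $m+1$ is prime to the number of roots of unity in $K$,
we get $x=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Set
\[
  f(x,y) := G(x)\,G(y)^d,
\]
and let $(x,y)$ and $(z,w)$ be points of $k \times k$
at which $f$ takes the same value.
Then $G(x)/G(z)=\zeta^d$, where $\zeta:=G(w)/G(y) \in k^\times$.
Lemma~\ref{L:G}(ii) gives $x=z$, and hence $\zeta^d=1$.
By Lemma~\ref{L:G}(i), $\zeta=\eta^m$ for some $\eta \in K^\times$.
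This $\eta$ is a root of unity in $K$, so $\eta^m=1$ by the definition of $m$.
Thus $G(w)/G(y)=1$, and Lemma~\ref{L:G}(ii) gives $y=w$.
\end{proof}

\section*{Acknowledgements}

Three ingredients have precedents.
Substituting a binomial that is injective on $k$ is Poonen's device:
in \cite[Lemma~2.3]{Poonen} its image avoids a finite set,
whereas here it avoids a whole disk.
The use of a rational function that is bounded on a $p$-adic field,
as $1/q$ is, is familiar from the work of Kochen \cite{Kochen}.
Finally, Fehm and Hu \cite[Lemma~3.2]{FehmHu}
use a product of the shape $P(x)\,Q(y)^2$,
whose square class determines $x$ up to finitely many possibilities,
to obtain a polynomial map $\Q \times \Q \to \Q$
with computably finite fibers.
Our $f$ has the same shape, with $d$ in place of~$2$.

\end{document}
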